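\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\parskip 6pt

\begin{center}
{\large\bf Moment Sequences and the Eventual Infinite\\ $q$-Log-convexity of the Narayana Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Chen, Wang and Yang showed that the Narayana polynomials $N_n(q)$ are strongly $q$-log-convex, and Zhu showed that their coefficients remain nonnegative under three applications of the log-convexity operator. We treat all iterates of this operator at once. Among the inequalities expressing the strong $q$-log-convexity of the iterates, at most finitely many in total can fail. In particular, $(N_n(q))_{n\geq n_0}$ is infinitely $q$-log-convex for an absolute constant $n_0$. The proof rests on a log-concave distribution attached to a binary tree and on a zero-free region common to all iterates. We also show that the $q$-total positivity of the Hankel matrix, which accounts for the first three iterates, does not imply $4$-$q$-log-convexity.

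\noindent{\bf Keywords:} Narayana polynomial, infinite $q$-log-convexity, moment sequence, total positivity, saddle point method.

\noindent{\bf AMS Classification:} 05A20, 05A16, 15B48

\section{Introduction}

The aim of this paper is to extend the strong $q$-log-convexity of the Narayana polynomials, due to Chen, Wang and Yang \cite{cwy}, to all iterates of the log-convexity operator, with at most finitely many exceptional inequalities. We also explain why total positivity alone cannot take us beyond the third iterate.

For a sequence $b=(b_n(q))_{n\geq0}$ of real polynomials, put
\[
(\LL b)_n=b_nb_{n+2}-b_{n+1}^2,\qquad n\geq 0.
\]
We write $f\geq_q0$ when the polynomial $f$ has no negative coefficient. Suppose that $b_n\geq_q0$ for all $n$. Then $b$ is $q$-log-convex if $(\LL b)_n\geq_q0$ for all $n$, and strongly $q$-log-convex if
\[
b_nb_{n+l+1}-b_{n+1}b_{n+l}\geq_q0\qquad(n\geq0,\ l\geq1).
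\]
Following Chen \cite{chen}, we call $b$ $k$-$q$-log-convex if $(\LL^ib)_n\geq_q0$ for all $i\leq k$ and all $n$, and infinitely $q$-log-convex if this is so for every $k$.

The Narayana polynomials are defined by $N_0(q)=1$ and
\[
N_n(q)=\sum_{j=0}^{n-1}\frac1n\binom nj\binom n{j+1}q^j,\qquad n\geq1.
\]
Liu and Wang \cite{lw} conjectured that the sequence $N=(N_n(q))_{n\geq0}$ is $q$-log-convex. Chen, Wang and Yang \cite{cwy} derived its strong $q$-log-convexity from identities for Schur functions. Wang and Zhu \cite{wz}, and independently Sokal (see \cite{psz}), proved that the Hankel matrix $(N_{i+j}(q))$ is $q$-totally positive, that is, all its minors are $\geq_q0$. Recently, Chern and Shi \cite{cs} extended the strong $q$-log-convexity to the Hoggatt polynomials, and Zeng \cite{zeng} extended the total positivity to a one-parameter family.

Less is known about the iterates. For a fixed real number $q>0$, they are all nonnegative by a theorem of Wang and Zhu \cite{wz} on moment sequences. For the coefficients, the best result we know is that of Zhu \cite{zhu}. He proved that a sequence with a $q$-totally positive Hankel matrix is $3$-$q$-log-convex, and so $N$ has this property. These results point to the following statement.

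\begin{conj}\label{conj}
The sequence $(N_n(q))_{n\geq0}$ is infinitely $q$-log-convex.
\end{conj}

We shall prove a strong form of this statement up to finitely many cases. Let $N_{k,n}=(\LL^kN)_n$ and
\begin{equation}\label{eq-D}
D_{k,n,l}=N_{k,n}N_{k,n+l+1}-N_{k,n+1}N_{k,n+l}\qquad(k,n\geq0,\ l\geq1).
\end{equation}
Note that $D_{k,n,1}=N_{k+1,n}$. The theorem of Chen, Wang and Yang says that $D_{k,n,l}\geq_q0$ for $k=0$, and Zhu's theorem says so for $k\leq2$ and $l=1$. Our main result, Theorem \ref{main}, provides an absolute constant $n_0$ such that
\[
D_{k,n,l}\geq_q0\qquad\text{whenever}\quad k+n+l\geq n_0.
\]
Thus a single tail of $N$ is infinitely $q$-log-convex, and all sufficiently high iterates of the whole sequence are strongly $q$-log-convex. We have not computed $n_0$ or settled the remaining finite set of cases, so Conjecture \ref{conj} itself is not proved here.

The coefficients near the two ends of $D_{k,n,l}$ and those in the middle call for different arguments. For the former we write $D_{k,n,l}$ as an average of exponentials, and use Pr\'ekopa's theorem to control the averaging measure. For the latter we apply the saddle point method in a zero-free region that does not depend on $k$ or $n$. One step in the construction of this region iterates a holomorphic recurrence on shrinking domains. This device has been used for the infinite log-concavity of numerical sequences by Xie, Zhang and Zhang \cite{xzz}, and by Liu and Mao in work described in \cite{xzz}.

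The paper is arranged as follows. Section 2 collects the facts on moment sequences and the analytic tools that we need. In Section 3 we deal with the coefficients of low degree, and in Section 4 we construct the zero-free region. The main theorem is proved in Section 5. In Section 6 we exhibit a sequence that has a $q$-totally positive Hankel matrix but is not $4$-$q$-log-convex.

\section{Background on moment sequences}

In this section we recall the integral formula for the Narayana polynomials, draw some consequences for real $q$, and state three standard tools. Throughout the paper $q=t^2$, and with a triple $(k,n,l)$ we associate the numbers
\begin{equation}\label{eq-Km}
K=2^{k+1},\qquad m=n+k+\frac{l+1}2 .
\end{equation}
Expanding \eqref{eq-D} expresses $D_{k,n,l}$ as a signed sum of $2^{K-1}$ products of $K$ Narayana polynomials. In each product the indices add up to $Km$.

The following formula is the well-known description of the moments of the Marchenko--Pastur law.

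\begin{lemm}\label{lem-int}
For $n\geq1$ and $t\in\mathbb C$, and also for $n=0$ and $0<t\leq1$,
\begin{equation}\label{eq-int}
N_n(t^2)=\frac2\pi\int_{-1}^1(1+2ty+t^2)^{n-1}\sqrt{1-y^2}\,dy .
\end{equation}
For $n=0$ and $t>1$ the right-hand side equals $t^{-2}$.
\end{lemm}

\begin{proof}
With $y=\cos\theta$, the right-hand side is the mean over $[0,2\pi]$ of
$(1+te^{i\theta})^{n-1}(1+te^{-i\theta})^{n-1}(1-\cos2\theta)$. For $|t|<1$ this equals
\[
\sum_{j\geq0}\left(\binom{n-1}j^2-\binom{n-1}{j-1}\binom{n-1}{j+1}\right)t^{2j}=N_n(t^2).
\]
For $n\geq1$ both sides of \eqref{eq-int} are polynomials. For $n=0$, the case $t=1$ is an elementary integral, and the case $t>1$ follows on replacing $t$ by $1/t$.
\end{proof}

Define the rational functions
\[
r_{k,n}=\frac{N_{k,n}N_{k,n+2}}{N_{k,n+1}^2}.
\]
The definition of $\LL$ gives
\begin{equation}\label{eq-prod}
N_{k+1,n}=N_{k,n}N_{k,n+2}\left(1-\frac1{r_{k,n}}\right)=N_{k,n+1}^2(r_{k,n}-1),
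\end{equation}
and hence
\begin{equation}\label{eq-rec}
r_{k+1,n}=\frac{(r_{k,n}-1)(r_{k,n+2}-1)}{(1-1/r_{k,n+1})^2}.
\end{equation}
The first two assertions below are essentially due to Wang and Zhu \cite{wz}.

\begin{lemm}\label{lem-real}
For real $q>0$ and $k,n\geq0$ we have $N_{k,n}>0$, $r_{k,n}>1$ and $r_{k+2,n}\geq r_{k,n+2}$.
\end{lemm}

\begin{proof}
Let $\mathcal S$ be the set of sequences $b_n=\int z^n\,d\mu(z)$, where $\mu$ is a positive measure on $[0,\infty)$ with infinite support. By Lemma \ref{lem-int} we have $N\in\mathcal S$; when $t>1$ one adds the mass $1-t^{-2}$ at the origin. For $b\in\mathcal S$ put $H_s(n)=\det(b_{n+i+j})_{0\leq i,j<s}$. Heine's formula
\[
H_s(n)=\frac1{s!}\int(z_1\cdots z_s)^n\prod_{i<j}(z_i-z_j)^2\,d\mu(z_1)\cdots d\mu(z_s)
\]
shows that $H_s\in\mathcal S$. Since $\LL b=H_2$, all iterates of $b$ are positive and strictly log-convex. The last assertion follows from the Desnanot--Jacobi identity $(\LL^2b)_n=b_{n+2}H_3(n)$ and the log-convexity of $H_3$, with $b=\LL^kN$.
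\end{proof}

Our first tool is Pr\'ekopa's theorem \cite{pre}: if $F(s,u)\geq0$ is log-concave on $\mathbb R^2$, then $\int F(s,u)\,du$ is log-concave in $s$. The second is the Borel--Carath\'eodory inequality: if $f$ is holomorphic and $|\im f|\leq M$ on the disk $|z-z_0|<\delta$, then
\begin{equation}\label{eq-bc}
|f^{(j)}(z_0)|\leq 2\,j!\,M\delta^{-j},\qquad j\geq1.
\end{equation}
The third is a uniform version of the saddle point method.

\begin{lemm}\label{lem-saddle}
For each $\varepsilon\in(0,1)$ there are $B_0,c>0$ with the following property. Let $B\geq B_0$, and let $F:[-\pi,\pi]\to\mathbb C$ be a continuous function such that
\begin{itemize}
\item[(i)] $|F(\theta)|\leq e^{-\varepsilon B\theta^2}$ for all $\theta$;
\item[(ii)] $F=e^{Bf}$ on $[-\varepsilon,\varepsilon]$, where $f\in C^3$, $f(0)=f'(0)=0$, $|f'''|\leq1/\varepsilon$, and $f''(0)$ is a real number in $[-1/\varepsilon,-\varepsilon]$.
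\end{itemize}
Then $\re\int_{-\pi}^\pi F(\theta)\,d\theta\geq c/\sqrt B$.
\end{lemm}

\begin{proof}
By (ii), $F(u/\sqrt B)-e^{f''(0)u^2/2}\to0$ as $B\to\infty$, uniformly in $F$ and for bounded $u$. By (i), $|F(u/\sqrt B)|\leq e^{-\varepsilon u^2}$. Therefore $\sqrt B\int F-\sqrt{2\pi/|f''(0)|}$ tends to zero uniformly in $F$.
\end{proof}

\section{The coefficients of low degree}

The goal of this section is to show that, when $m$ is large, the coefficient of $q^j$ in $D_{k,n,l}$ is nonnegative for $j$ up to a fixed multiple of $Km$. Here $c$ and $C$ stand for positive absolute constants, which may change from line to line, and $\|X\|_J=(\E|X|^J)^{1/J}$.

Attach variables $v_1,\ldots,v_{2^k}\in[-1,1]$ to the leaves of the complete binary tree of height $k$. For an internal vertex $\tau$, let $d_\tau$ be the sum of the variables in its left subtree minus the sum of those in its right subtree. Let $\omega_k$ be the probability measure with density proportional to
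\[
\prod_\tau d_\tau^2\prod_i\sqrt{1-v_i^2},
\]
and regard $S_k=\sum_iv_i$ as a random variable under $\omega_k$. Splitting the tree at its root, we see that $S_k/2^k$ has density proportional to $p_k$, where
\begin{equation}\label{eq-p}
p_0(s)=\sqrt{1-s^2},\qquad p_{k+1}(s)=\int_0^\infty u^2p_k(s+u)p_k(s-u)\,du .
\end{equation}
These functions are even, positive on $(-1,1)$, and taken to be zero elsewhere. Put $V_k=-\log p_k$ on $(-1,1)$.

\begin{lemm}\label{lem-curv}
For $k\geq2$ the function $V_k$ is of class $C^2$. It satisfies $V_k''\geq2^k$ on $(-1,1)$ and $V_k''\leq C2^k$ on $[-\frac12,\frac12]$.
\end{lemm}

\begin{proof}
We first claim that $\tilde p_k(s)=p_k(s)e^{2^{k-1}s^2}$ is log-concave for all $k\geq0$. For $k=0$ this holds because $V_0''=(1+s^2)/(1-s^2)^2\geq1$. Since
\[
\tilde p_{k+1}(s)=\int_0^\infty u^2e^{-2^ku^2}\tilde p_k(s+u)\tilde p_k(s-u)\,du,
\]
the claim follows from Pr\'ekopa's theorem. This gives the lower bound wherever $V_k''$ exists.

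Fix $s\in[0,1)$. Let $u$ be a random variable on $(0,1-s)$ whose density is the integrand in \eqref{eq-p} divided by $p_{k+1}(s)$, and put $\theta=u/(1-s)$. Note that
\begin{equation}\label{eq-dist}
1-|s\pm u|\geq(1-s)(1-\theta).
\end{equation}
The product $\tilde p_k(s+u)\tilde p_k(s-u)$ is even and log-concave in $u$, so it is nonincreasing for $u\geq0$. Thus $u$ is stochastically dominated by the law with density proportional to $u^2e^{-2^ku^2}$. It follows that $\E e^{2^{k-1}u^2}\leq2^{3/2}$, whence
\begin{equation}\label{eq-tail}
\PP(u>\delta)\leq3e^{-2^{k-1}\delta^2}\qquad(\delta>0).
\end{equation}

Next we bound the density of $\theta$. Let $\gamma_k=7\cdot2^{k-1}-3$, so that $\gamma_0=\frac12$ and $\gamma_{k+1}=2\gamma_k+3$. Induction based on \eqref{eq-p} and \eqref{eq-dist} gives
\[
a_k(1-|v|)^{\gamma_k}\leq p_k(v)\leq2^{2^{k-1}}(1-v)^{\gamma_k}\qquad(|v|\leq1),
\]
where $a_0=1$ and $a_{k+1}=a_k^2\int_0^1x^2(1-x)^{2\gamma_k}dx\geq a_k^2\gamma_{k+1}^{-3}$. As $\sum2^{-k}\log\gamma_k$ converges, we have $a_k\geq c^{2^k}$. Insert these bounds in the density of $\theta$. The powers of $1-s$ cancel, and the density is at most $(C(1-\theta))^{\gamma_k}$. For $k\geq1$ we have $\gamma_k\geq4$. Separating the cases $C(1-\theta)\leq1$ and $C(1-\theta)>1$, we obtain
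\begin{equation}\label{eq-neg}
\E(1-\theta)^{-4}\leq C\qquad(k\geq1).
\end{equation}

We now check the smoothness of $p_k$. In terms of convolutions,
\[
4p_{k+1}(s)=\big((v^2p_k)*p_k-(vp_k)*(vp_k)\big)(2s).
\]
Since $p_0$ is absolutely continuous, $p_1\in C^1(\mathbb R)$, and so $p_k\in C^2(\mathbb R)$ for $k\geq2$. For $0<s<1$ we have $p_1(s)=(1-s)^4Z(s)$, where
\[
Z(s)=\int_0^1x^2\sqrt{1-x^2}\,\sqrt{(1+s)^2-(1-s)^2x^2}\,dx .
\]
The second radicand is at least $s+1-x$. Hence $Z\geq c$, $|Z'|\leq C$ and $|Z''|\leq C\log(2/s)$. Consequently $p_1'$ is absolutely continuous, and
\begin{equation}\label{eq-V1}
V_1''(s)\leq4(1-|s|)^{-2}+C\log(2/|s|)\qquad(0<|s|<1).
\end{equation}

For $k\geq1$ we may therefore differentiate \eqref{eq-p} twice under the integral sign. With $Y=V_k'(s+u)+V_k'(s-u)$ this yields
\begin{equation}\label{eq-mart}
\begin{split}
V_{k+1}''(s)&=\E\big(V_k''(s+u)+V_k''(s-u)\big)-\operatorname{Var}Y\\
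&\leq\E\big(V_k''(s+u)+V_k''(s-u)\big).
\end{split}
\end{equation}
For $k=1$ the density of $u$ is at most $C/(1-s)$, so the logarithm in \eqref{eq-V1} contributes at most $C/(1-s)$ to this expectation. By \eqref{eq-dist}, \eqref{eq-neg} and induction we arrive at the crude bound
\begin{equation}\label{eq-crude}
V_k''(s)\leq C^k(1-|s|)^{-2}\qquad(k\geq2).
\end{equation}

Finally, for $k\geq2$ let $s_k=\frac12+\frac1{k+2}$ and $\Lambda_k=2^{-k}\max_{|s|\leq s_k}V_k''(s)$. Take $0\leq s\leq s_{k+1}$ in \eqref{eq-mart}. If $u\leq(k+3)^{-2}$, then $|s\pm u|\leq s_k$. On the complementary event we use \eqref{eq-crude} and \eqref{eq-dist}, followed by the Cauchy--Schwarz inequality with \eqref{eq-tail} and \eqref{eq-neg}. The result is
\[
\Lambda_{k+1}\leq\Lambda_k+C^k\exp\big(-2^{k-2}(k+3)^{-4}\big).
\]
The last term is summable over $k$, so the sequence $\Lambda_k$ is bounded.
\end{proof}

\begin{coro}\label{cor-mom}
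For $k\geq0$ and $J\geq2$ we have $\|S_k\|_J\geq c\min(\sqrt{2^kJ},2^k)$.
\end{coro}

\begin{proof}
For $k\leq1$ it is enough to note that $\|S_k\|_J\geq\|S_k\|_2>0$. Let $k\geq2$. By Lemma \ref{lem-curv}, $p_k(s)/p_k(0)$ is at most $e^{-2^{k-1}s^2}$ for all $s$, and at least $e^{-C2^ks^2}$ for $|s|\leq\frac12$. With $a=\frac14\min(\sqrt{J/2^k},1)$ we get
\[
\PP(a\leq S_k/2^k\leq2a)\geq c\,a\,2^{k/2}e^{-C2^ka^2}\geq c\,e^{-CJ}.
\]
Hence $\|S_k\|_J\geq c\,2^ka$.
\end{proof}

For $M>0$, let $\Psi(M)$ be the set of functions $\psi$ that are holomorphic near the disk $|t|\leq\frac12$, have real Taylor coefficients, and satisfy $|\psi(t)|\leq M|t|^2$ on this disk.

\begin{lemm}\label{lem-term}
There is an absolute constant $C_0$ such that, for $x\in\mathbb R$, $\psi\in\Psi(M)$ and even $J$ with $2\leq J\leq M/4$,
\[
[t^J]\,e^{xt+\psi(t)}\geq\frac{x^J-(C_0\sqrt{MJ})^J}{J^J}.
\]
\end{lemm}

\begin{proof}
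Let $A\geq2$ be a constant to be chosen. Suppose first that $|x|>A\sqrt{MJ}$, so that $|x|>2AJ$. The function $G(w)=w+\psi(Jw/x)/J$ satisfies $|G(w)-w|\leq4/A^2$ for $|w|\leq2$, and
\[
[t^J]\,e^{xt+\psi(t)}=(x/J)^J\,[w^J]\,e^{JG(w)}.
\]
We show that $[w^J]e^{JG(w)}\geq1$ when $A$ is large. The equation $\rho G'(\rho)=1$ has a real solution $\rho=1+O(A^{-2})$. Put $f(\theta)=G(\rho e^{i\theta})-G(\rho)-i\theta$. Then $f(0)=f'(0)=0$, and $f$ differs from $e^{i\theta}-1-i\theta$ by $O(A^{-2})$ in the norm of $C^3[-\pi,\pi]$. Since $1-\cos\theta\geq\theta^2/5$ on this interval, the function $e^{Jf}$ satisfies (i) and (ii) of Lemma \ref{lem-saddle} with $B=J$ and $\varepsilon=\frac16$ for all large $A$. Hence there is $J_0$, independent of $A$, such that for $J\geq J_0$
\[
[w^J]e^{JG(w)}=\frac{e^{JG(\rho)}}{2\pi\rho^J}\int_{-\pi}^\pi e^{Jf(\theta)}\,d\theta\geq\frac{c\,2^J}{\sqrt J}\geq1.
\]
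For each $J<J_0$ the coefficient tends uniformly to $J^J/J!\geq2$ as $A\to\infty$. We fix $A$ so large that it is at least $1$ in all cases.

If $|x|\leq A\sqrt{MJ}$, then Cauchy's inequality on the circle $|t|=\sqrt{J/M}$ bounds the absolute value of $[t^J]e^{xt+\psi(t)}$ by $(e^{A+1}\sqrt{MJ}/J)^J$. So we may take $C_0=A+e^{A+1}$.
\end{proof}

We say that a polynomial $P(q)$ is represented by $(T,M)$ if
\begin{equation}\label{eq-rep}
P(t^2)=\kappa\,t^{2a}\,\E\,e^{2Tt+\psi(t)}\qquad(|t|\leq\tfrac12),
\end{equation}
where $\kappa>0$, $a\geq0$ is an integer, $T$ is a bounded real random variable of mean zero, and $\psi$ is a random element of $\Psi(M)$, not necessarily independent of $T$.

\begin{lemm}\label{lem-rep}
The following statements hold for all $J\geq2$.
\begin{itemize}
\item[(i)] $D_{k,n,l}$ is represented by a pair $(T,CKm)$ with $\|T\|_J\geq m\|S_{k+1}\|_J$.
\item[(ii)] $N_{k,n}$ is represented by a pair $(T,C2^k(n+k+1))$ with $\|T\|_J\geq(n+k)\|S_k\|_J$.
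\end{itemize}
\end{lemm}

\begin{proof}
Let $0<t<1$, and put
\[
\xi=\log\frac{1+t}{1-t},\qquad\sh w=\frac{\sinh w}{w},\qquad
h(v)=\Big(\sh\frac{\xi(1+v)}2\,\sh\frac{\xi(1-v)}2\Big)^{1/2}.
\]
In \eqref{eq-int} substitute $1+2ty+t^2=(1-t^2)e^{\xi v}$, where $-1\leq v\leq1$. Then
\[
2t\sqrt{1-y^2}=(1-t^2)\,\xi\,e^{\xi v/2}h(v)\sqrt{1-v^2},
\]
and so, for all $n\geq0$,
\begin{equation}\label{eq-N}
N_n(t^2)=(1-t^2)^{n+1}\Big(\frac\xi{2t}\Big)^2\int e^{(n+1/2)\xi v}h(v)\,d\omega_0 .
\end{equation}
For any sequence of the form $b_n=\int e^{n\xi X}d\mu(X)$, symmetrization shows that $b_nb_{n+l+1}-b_{n+1}b_{n+l}$ equals
\[
\frac{l\xi^2}2\iint e^{(n+(l+1)/2)\xi(X+X')}\,d^2\,\sh\frac{\xi d}2\,\sh\frac{l\xi d}2\;d\mu(X)\,d\mu(X'),
\]
where $d=X-X'$. Starting from \eqref{eq-N}, apply this identity $k$ times with $l=1$ and then once with the given $l$. We obtain
\begin{equation}\label{eq-tree}
\begin{split}
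D_{k,n,l}(t^2)={}&\kappa\,t^{2K-2}(1-t^2)^{K(m+1)}\Big(\frac\xi{2t}\Big)^{4K-2}\\
&\times\int e^{(m+1/2)\xi S_{k+1}}\prod_\tau\sh\frac{\xi d_\tau}2\,\sh\frac{l_\tau\xi d_\tau}2\prod_{i=1}^Kh(v_i)\,d\omega_{k+1},
\end{split}
\end{equation}
where $\kappa>0$ does not depend on $t$, and $l_\tau$ equals $l$ at the root and $1$ at the other internal vertices.

If $Y$ is uniform on $[-1,1]$, then $\sh w=\E e^{wY}$. Take copies $Y_\tau,Y_\tau'$ of $Y$, independent of each other and of the $v_i$, and set
\[
T=\Big(m+\frac12\Big)S_{k+1}+\frac12\sum_\tau d_\tau(Y_\tau+l_\tau Y'_\tau).
\]
Then \eqref{eq-tree} takes the form \eqref{eq-rep} with
\[
\psi(t)=T(\xi-2t)+K(m+1)\log(1-t^2)+(4K-2)\log\frac\xi{2t}+\sum_{i=1}^K\log h(v_i).
\]
The sum of $|d_\tau|$ over one level of the tree is at most $K$, so $|T|\leq3Km$. For complex $t$ with $|t|\leq\frac12$ we have $|\xi|\leq\log3<\pi$ and $|\xi/(2t)-1|<1$. Hence $\xi-2t$ and the logarithms above are holomorphic and $O(|t|^2)$ on this disk, uniformly in the $v_i$. Thus $\psi\in\Psi(CKm)$, and \eqref{eq-rep} extends to the disk by the identity theorem. Given the $v_i$, the conditional mean of $T$ is $(m+\frac12)S_{k+1}$. So $\E T=0$, and Jensen's inequality completes the proof of (i).

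Part (ii) follows from \eqref{eq-N} when $k=0$, and from $N_{k,n}=D_{k-1,n,1}$ when $k\geq1$.
\end{proof}

The term $N_0$ does not obey the symmetry $N_n(q)=q^{n-1}N_n(1/q)$ of the other Narayana polynomials. To make up for this, we shall also need the polynomial
\[
W_{k,l}=(1-q)\,N_{k,l+1}\prod_{i=0}^{k-1}N_{i,2}.
\]

\begin{theo}\label{thm-low}
There are absolute constants $\eta\in(0,\frac12)$ and $m_1$ such that, for $m\geq m_1$ and $j\leq2\eta Km$, the coefficient of $q^j$ in $D_{k,n,l}$ is nonnegative. When $n=0$, the same holds for $W_{k,l}$.
\end{theo}

\begin{proof}
We claim that each of these polynomials is represented by a pair $(T,M)$ with
\begin{equation}\label{eq-TM}
M=CKm,\qquad\|T\|_J\geq c\,m\min(\sqrt{KJ},K)\quad(J\geq2).
\end{equation}
For $D_{k,n,l}$ this follows from Lemma \ref{lem-rep} and Corollary \ref{cor-mom}. For $W_{k,l}$, note that $1-q$ is represented by $(0,2)$, and take independent representations of the other factors. In the product the pairs $(T,M)$ are added. As $n=0$, we have $m\leq k+l+1\leq2m$, and the bounds $M$ add up to at most $CKm$. Adding an independent variable of mean zero does not decrease $\|T\|_J$, so the factor $N_{k,l+1}$ supplies the lower bound in \eqref{eq-TM}.

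In the notation of \eqref{eq-rep}, the coefficient of $q^j$ is $0$ for $j<a$ and $\kappa$ for $j=a$. For $j>a$ put $J=2(j-a)\leq4\eta Km$. If $\eta$ is small, then $J\leq M/4$, and by Lemma \ref{lem-term} the coefficient is positive provided that $2\|T\|_J>C_0\sqrt{MJ}$. By \eqref{eq-TM},
\[
\frac{\|T\|_J}{\sqrt{MJ}}\geq c\min\Big(\sqrt m,\sqrt{Km/J}\Big)\geq c\min\Big(\sqrt m,\frac1{2\sqrt\eta}\Big).
\]
This exceeds $C_0$ when $m$ is large and $\eta$ is small.
\end{proof}

\section{A zero-free region}

In this section we extend the inequalities $N_{k,n}>0$ and $r_{k,n}>1$ to a complex neighborhood of the positive axis that is the same for all $k$ and $n$. From now on, $c$, $C$ and the implied constants may depend on a compact interval $I\subset(0,\infty)$. Put
\[
g_n(t)=\frac{N_n(t^2)}{(1+t)^{2n-2}}.
\]

\begin{theo}\label{thm-free}
There are an open set $U\subset\mathbb C$ containing $I$ and a constant $c>0$ such that, for all $t\in U$ and $k,n\geq0$,
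\[
N_{k,n}(t^2)\neq0,\qquad\log|r_{k,n}(t^2)|\geq\frac c{(n+1)^2},\qquad\re g_n(t)\geq\frac c{(n+1)^2}.
\]
\end{theo}

We begin with large $n$. The use of the bounded imaginary part of $\log(1-1/R_k)$ in the next proof is the same as in \cite[Section 2]{xzz}.

\begin{lemm}\label{lem-large}
There are an open set $U\supset I$, an integer $n_1\geq2$ and $c>0$ such that, for $t\in U$, $k\geq0$ and $n\geq n_1$,
\[
N_{k,n}(t^2)\neq0,\qquad\log|r_{k,n}(t^2)|\geq c\,(3/2)^kn^{-2},\qquad\re g_n(t)\geq c\,n^{-3/2}.
\]
\end{lemm}

\begin{proof}
Let $\lambda=4t/(1+t)^2$. For $t\in I$ it lies in a compact subset of $(0,1]$. For $0<s<1$ put $w(s)=-\log(1-\lambda s)$, taking the principal value and ignoring the possible point where $\lambda s=1$. The function $-\log(1-\zeta)/\zeta$ is at least $1$ on $[0,1)$. As $\zeta\to1$ in $\mathbb C$, its modulus tends to infinity and its argument tends to zero. We can therefore choose a small neighborhood $U$ of $I$ on which
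\[
|\arg\lambda|\leq\pi/16,\qquad|\arg w(s)|\leq\pi/8,\qquad|w(s)|\geq cs.
\]
All estimates below are uniform for $t\in U$. In the sector $|\arg x|<\pi/4$ define
\begin{gather*}
G_0(x)=\frac8\pi\int_0^1e^{-xw(s)}\sqrt{s(1-s)}\,ds,\\
G_{k+1}(x)=G_k(x)G_k(x+2)-G_k(x+1)^2,\qquad R_k(x)=\frac{G_k(x)G_k(x+2)}{G_k(x+1)^2}.
\end{gather*}
Since $|e^{-xw(s)}|\leq e^{-c|x|s}$, the functions $G_k$ are holomorphic in $x$. The substitution $y=1-2s$ in \eqref{eq-int} gives $g_n(t)=G_0(n-1)$ for $n\geq2$. Hence, for $n\geq2$,
\begin{equation}\label{eq-interp}
N_{k,n}(t^2)=(1+t)^{2^{k+1}(n+k-1)}G_k(n-1),\qquad r_{k,n}(t^2)=R_k(n-1).
\end{equation}

Consider first a fixed $k$. Near $s=0$ we have $w(s)=\lambda s+O(s^2)$. Rescaling $s$ by $|x|$ and using dominated convergence, we find that
\[
G_0(x)=\frac4{\sqrt\pi}(\lambda x)^{-3/2}(1+o(1))\qquad(x\to\infty).
\]
This proves the bound for $\re g_n$. Suppose that $G_k(x)=\alpha_kx^{-\beta_k}e^{\epsilon(x)}$, where $\alpha_k\neq0$ does not depend on $x$, $\beta_k>0$, and $\epsilon(x)\to0$ in every sector $|\arg x|\leq\phi<\pi/4$. Cauchy's inequality gives $\epsilon''(x)=o(|x|^{-2})$ in every such sector, and hence
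\begin{equation}\label{eq-fixed}
R_k(x)=\exp\big(\beta_kx^{-2}(1+o(1))\big).
\end{equation}
So $G_{k+1}(x)=G_k(x+1)^2(R_k(x)-1)$ has the same form, with $\beta_{k+1}=2\beta_k+2$. Thus \eqref{eq-fixed} holds for each $k$, and $\beta_k\to\infty$.

To obtain uniformity in $k$, let $X\geq2$, and for $i\geq0$ put
\[
\sigma_i=4-\frac1{i+1},\qquad\Sigma_i=\{x:\ \re x>\sigma_i(X+|\im x|)\}.
\]
These regions decrease with $i$ and are stable under translation to the right. If $x\in\Sigma_{i+1}$, then
\[
\re x-\sigma_i(X+|\im x|)>\Big(1-\frac{\sigma_i}{\sigma_{i+1}}\Big)\re x\geq\frac{\re x}{4(i+2)^2},
\]
so $\Sigma_i$ contains the disk of radius $\re x/(20(i+2)^2)$ about $x$. Assume that, for some $k$ and some $A_i>0$,
\begin{equation}\label{eq-hyp}
G_k(x)\neq0\quad\text{and}\quad\log|R_k(x)|\geq\frac{A_i}{(\re x)^2}\qquad(x\in\Sigma_i).
\end{equation}
Then $\ell=\log(1-1/R_k)$ is holomorphic on $\Sigma_i$, and $|\im\ell|<\pi/2$. By \eqref{eq-bc}, we have $|\ell''(x)|\leq C_1(i+2)^4/(\re x)^2$ on $\Sigma_{i+1}$, where $C_1$ is an absolute constant. Now $G_{k+1}(x)=G_k(x)G_k(x+2)e^{\ell(x)}$ does not vanish, and
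\[
\log|R_{k+1}(x)|=\log|R_k(x)|+\log|R_k(x+2)|+\re\big(\ell(x)-2\ell(x+1)+\ell(x+2)\big).
\]
Since $\re x>6$, we have $(\re x+2)^2\leq2(\re x)^2$. Therefore \eqref{eq-hyp} holds with $k+1$ and $i+1$ in place of $k$ and $i$, where
\[
A_{i+1}=\tfrac32A_i-C_1(i+2)^4.
\]
Take $A_0=1+C_1\sum_{i\geq0}(2/3)^{i+1}(i+2)^4$. Then $A_i\geq(3/2)^i$ for every $i$.

It remains to start the induction. Choose $k_0$ with $\beta_{k_0}\geq2A_0$. On $\Sigma_0$ we have $|\im x|<\frac13\re x$, so $\re x^{-2}\geq\frac{18}{25}(\re x)^{-2}$. By \eqref{eq-fixed}, the hypothesis \eqref{eq-hyp} holds for $k=k_0$ and $i=0$ once $X$ is large. It then holds for $k=k_0+i$ and all $i\geq0$. Every real $x>4X$ belongs to all the $\Sigma_i$, so \eqref{eq-interp} proves the lemma for $k\geq k_0$. The finitely many $k<k_0$ are covered by the asymptotic formulas for $G_k$ and $R_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
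Call an index $n$ good if, on some neighborhood of $I$, no $N_{k,n}$ vanishes, the numbers $|r_{k,n}|$ have a common lower bound greater than $1$, and $|r_{k,n}|\to\infty$ uniformly as $k\to\infty$. By Lemma \ref{lem-large}, every $n\geq n_1$ is good. We show that $n$ is good whenever $n+1$ and $n+2$ are.

On a common neighborhood for $n+1$ and $n+2$, all the functions $r_{k,n}$ are holomorphic. By \eqref{eq-rec}, there is $k_1$ such that on this neighborhood
\[
|r_{k+1,n}|\geq4(|r_{k,n}|-1)\qquad(k\geq k_1).
\]
On $I$ we have $r_{k,n}\geq r_{k-2,n+2}$ by Lemma \ref{lem-real}. After increasing $k_1$, we may thus assume that $r_{k_1,n}>2$ on $I$. The same lemma gives $r_{k,n}>1$ on $I$ for $k<k_1$. Shrink the neighborhood so that $|r_{k_1,n}|>2$ and $|r_{k,n}|\geq1+c$ for $k<k_1$. Then $|r_{k+1,n}|\geq2|r_{k,n}|$ for all $k\geq k_1$. Finally, $r_{k,n}\neq0$ implies $N_{k,n}\neq0$. Hence $n$ is good.

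By downward induction, all $n<n_1$ are good. Also, $g_n>0$ on $I$. Shrinking the set $U$ of Lemma \ref{lem-large} finitely many times, we obtain the theorem.
\end{proof}

\section{The infinite $q$-log-convexity}

We can now combine the results of Sections 3 and 4 to prove the main theorem.

\begin{theo}\label{main}
There is an absolute constant $n_0$ such that
\[
(\LL^kN)_n(\LL^kN)_{n+l+1}-(\LL^kN)_{n+1}(\LL^kN)_{n+l}\geq_q0
\]
for all $k,n\geq0$ and $l\geq1$ with $k+n+l\geq n_0$.
\end{theo}

\begin{proof}
Write $D=D_{k,n,l}$, and let $B$ be the integer $K(m-1)$. Since $m\geq(k+n+l)/2$, it suffices to show that $D\geq_q0$ when $m$ exceeds an absolute constant. Let $\eta$ be as in Theorem \ref{thm-low}. We consider the coefficient of $q^j$ in three ranges.

(i) For $j\leq\eta B$, it is nonnegative by Theorem \ref{thm-low}.

(ii) Let $j\geq(1-\eta)B$. For $i\geq1$ we have $q^{i-1}N_i(1/q)=N_i(q)$. Hence $q^BD(1/q)=D(q)$ when $n\geq1$, and we are reduced to (i). When $n=0$, the expression $q^BD(1/q)$ is obtained from $D(q)$ by replacing $N_0=1$ with $1/q$. The term $N_0$ enters \eqref{eq-D} only through $N_{k,0}$, which is an affine function of $N_0$ with slope $\prod_{i<k}N_{i,2}$. Therefore $q^BD(1/q)=D(q)+q^{-1}W_{k,l}(q)$, that is,
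\[
[q^j]D=[q^{B-j}]D+[q^{B-j+1}]W_{k,l}.
\]
For large $m$ we have $B-j+1\leq2\eta Km$, and both terms are nonnegative by Theorem \ref{thm-low}.

(iii) Let $\eta B\leq j\leq(1-\eta)B$. Apply Theorem \ref{thm-free} with $I=[\eta/2,2/\eta]$, so that the constants depending on $I$ are absolute. Put $Q(t)=D(t^2)/(1+t)^{2B}$. We have
\[
D=N_{k,n}N_{k,n+l+1}\Big(1-\frac1{r_{k,n}r_{k,n+1}\cdots r_{k,n+l-1}}\Big).
\]
By repeated use of \eqref{eq-prod}, $Q$ is a product of $K$ factors $g_{n'}$ and $K-1$ factors $1-1/r$, where each $r$ is a nonempty product of ratios $r_{k',n'}$ and all indices $n'$ are at most $2m$. By Theorem \ref{thm-free}, each factor has real part at least $c/m^2$ on $U$. The sum of their principal logarithms is thus a holomorphic branch of $\log Q$ on $U$. It is real on $I$, and
\begin{equation}\label{eq-Q}
|\im\log Q|\leq\pi K\ \text{ on }U,\qquad\log Q\geq-CK\log m\ \text{ on }I.
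\end{equation}
By \eqref{eq-bc}, the first three derivatives of $\log Q$ are $O(K)$ on a smaller fixed neighborhood of $I$.

We also need a bound away from $I$. Let $|t|\in I$ and $\re t\geq0$. By convexity, $|1+2ty+t^2|\leq\max|1\pm t|^2=|1+t|^2$ for $|y|\leq1$. So \eqref{eq-int} gives $|g_{n'}(t)|\leq1$ for $n'\geq1$, while $|g_0(t)|\leq C$. The expansion of $D$ into $2^{K-1}$ products now yields
\begin{equation}\label{eq-glob}
|Q(t)|\leq C^K.
\end{equation}

The function $\rho/(1+\rho)$ is less than $\eta/2$ at the left end of $I$ and greater than $1-\eta/2$ at the right end. Since $K/B=1/(m-1)$, for large $m$ there is $\rho\in I$ such that
\begin{equation}\label{eq-rho}
\frac\rho{1+\rho}+\frac{\rho\,Q'(\rho)}{2B\,Q(\rho)}=\frac jB .
\end{equation}
Write $t=\rho e^{i\theta/2}$ with $|\theta|\leq\pi$. Cauchy's formula reads
\[
[q^j]D=\frac{D(\rho^2)}{2\pi\rho^{2j}}\int_{-\pi}^\pi F(\theta)\,d\theta,\qquad
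F(\theta)=\Big(\frac{1+t}{1+\rho}\Big)^{2B}\frac{Q(t)}{Q(\rho)}\,e^{-ij\theta},
\]
and $D(\rho^2)>0$. We check the hypotheses of Lemma \ref{lem-saddle}.

There is a fixed $\delta>0$ such that $\varphi(\theta)=\log Q(t)-\log Q(\rho)$ is defined for $|\theta|\leq\delta$ and its first three derivatives are $O(K)$ there. As $\log Q$ is real on $I$, the number $\varphi'(0)$ is purely imaginary and $\varphi''(0)$ is real. On this interval $F=e^{Bf}$, where
\[
f(\theta)=2\log\frac{1+t}{1+\rho}+\frac{\varphi(\theta)-ij\theta}B .
\]
Clearly $f(0)=0$ and $f'''=O(1)$, and \eqref{eq-rho} says that $f'(0)=0$. Moreover, $f''(0)$ is real and equals $-\rho/(2(1+\rho)^2)+O(1/m)$. This gives condition (ii) of the lemma.

For condition (i), observe that
\[
\Big|\frac{1+t}{1+\rho}\Big|^2=1-\frac{2\rho\,(1-\cos(\theta/2))}{(1+\rho)^2}\leq e^{-c\theta^2}.
\]
For $|\theta|\leq\delta$ we have $\log|Q(t)/Q(\rho)|=\re\varphi(\theta)\leq CK\theta^2$. For $|\theta|\geq\delta$, \eqref{eq-Q} and \eqref{eq-glob} give $\log|Q(t)/Q(\rho)|\leq CK\log m$. In both cases
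\[
|F(\theta)|\leq\exp\Big(-B\theta^2\Big(c-\frac{C\log m}{m-1}\Big)\Big).
\]
Hence Lemma \ref{lem-saddle} applies with a fixed $\varepsilon$ as soon as $m$ is large, and $[q^j]D>0$.
\end{proof}

Since $N_{k+1,n}=D_{k,n,1}$ and $\LL$ commutes with the shift of the index, we obtain the following consequences.

\begin{coro}
Let $n_0\geq1$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] The sequence $(N_n(q))_{n\geq n_0}$ is infinitely $q$-log-convex, and each of its iterates is strongly $q$-log-convex.
\item[(ii)] For every $k\geq n_0$, the whole sequence $\LL^kN$ has nonnegative coefficients and is strongly $q$-log-convex.
\item[(iii)] At most finitely many of the polynomials $(\LL^kN)_n$, $k,n\geq0$, have a negative coefficient.
\end{itemize}
\end{coro}

\noindent{\bf Remark.} In view of Zhu's theorem, what remains of Conjecture \ref{conj} is the set of inequalities $(\LL^kN)_n\geq_q0$ with $k\geq4$ and $k+n<n_0$.

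\section{Total positivity and the fourth iterate}

In this section we show that the number three in Zhu's criterion is best possible. Thus a proof of the remaining cases of Conjecture \ref{conj} must use more about the Narayana polynomials than the $q$-total positivity of their Hankel matrix.

We use two known facts. First, let $P$ be an infinite tridiagonal matrix whose superdiagonal entries are $1$. If $P$ is $q$-totally positive, then so is the Hankel matrix of the sequence $a_n=(P^n)_{00}$; see \cite{wz} and \cite[Section 2]{zhu}. Second, for any sequence $a$ with Hankel determinants $H_s(n)=\det(a_{n+i+j})_{0\leq i,j<s}$, Zhu \cite[Section 2]{zhu} showed that
\begin{equation}\label{eq-zhu}
(\LL^3a)_n=H_2(n+2)\big(a_{n+3}^2H_4(n)+H_3(n)H_3(n+2)\big).
\end{equation}

\begin{theo}
There is a sequence of polynomials with integer coefficients that has a $q$-totally positive Hankel matrix and is not $4$-$q$-log-convex.
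\end{theo}

\begin{proof}
Let $P_1$ be the lower bidiagonal matrix with diagonal entries $1$ and subdiagonal entries $q^2$. Let $P_2$ be the upper bidiagonal matrix with diagonal $(1,1,1,q,q,\ldots)$ and superdiagonal entries $1$. By the Cauchy--Binet formula, the tridiagonal matrix $P=P_1P_2$ is $q$-totally positive. Its superdiagonal entries are $1$, so the Hankel matrix of $a_n=(P^n)_{00}$ is $q$-totally positive.

The first three subdiagonal entries of $P$ equal $q^2$. For $s\leq4$, the $s\times s$ matrices $((P^i)_{0,u})_{i,u}$ and $((P^j)_{v,0})_{v,j}$ are therefore triangular, with diagonal entries $1$ and $q^{2j}$ respectively. Since
\[
a_{n+i+j}=\sum_{0\leq u,v<s}(P^i)_{0,u}(P^n)_{u,v}(P^j)_{v,0}\qquad(0\leq i,j<s),
\]
the determinant $H_s(n)$ is $q^{s(s-1)}$ times the leading principal minor of order $s$ of $P^n$. Now $P\equiv P_2\pmod{q^2}$, and $P_2$ is triangular. Hence
\[
H_s(n)=q^{s(s-1)}\big(1+O(q^2)\big)\quad(s=1,2,3),\qquad H_4(n)=q^{12}\big(q^n+O(q^2)\big).
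\]
By \eqref{eq-zhu}, we have $(\LL^3a)_n=q^{14}(1+q^n+O(q^2))$. It follows that
\[
(\LL^4a)_0=q^{28}\big(2-(1+q)^2+O(q^2)\big)=q^{28}-2q^{29}+O(q^{30}),
\]
which has a negative coefficient.
\end{proof}

\end{document}
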